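\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\unb}{\mathbb{B}_1}
\newcommand{\cunb}{\bar{\mathbb{B}}_1}
\newcommand{\uns}{\partial\mathbb{B}_1}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The solution curve of a clamped MEMS model]{The radial solution curve of a clamped fourth-order MEMS model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Lauren\c{c}ot and Walker on the radially symmetric equilibria of a clamped MEMS plate with bending and stretching in dimensions one and two. After division by the gap at the center of the plate, the problem has exactly one solution for each value of a new parameter. This yields the global solution curve without bifurcation theory, and shows in addition that the curve is real analytic and contains every radially symmetric solution. Its end point and its turning point at the pull-in voltage are then found by elementary comparison arguments.
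\end{abstract}

\maketitle

\section{Introduction}

In an electrostatic microelectromechanical system (MEMS), a voltage pulls an elastic plate towards a fixed electrode. The plate can balance this attraction only up to a certain value, the pull-in voltage. For a thin device whose plate is clamped along the boundary of the unit ball $\unb\subset\mathbb{R}^d$, the deflection $u>-1$ at equilibrium solves
\begin{align}
B\Delta^2u-T\Delta u&=-\frac{\lambda}{(1+u)^2} &&\text{in }\unb\,,\label{eq}\\
u=\partial_\nu u&=0 &&\text{on }\uns\,,\label{bc}
\end{align}
see \cite{EGG10,PB03}. The constants $B>0$ and $T\ge0$ measure bending and stretching, $\lambda\ge 0$ is proportional to the squared voltage, and the electrode lies at height $-1$.

For $T=0$, the branch of stable solutions is described in \cite[Chapter~11]{EGG10}. For $T\ge0$ and $d=1,2$, Lauren\c{c}ot and Walker \cite[Theorem~1.1]{LW14} continued this branch beyond the pull-in voltage and found the end point of the resulting curve. Their proof combines global analytic bifurcation theory \cite{BDT00}, the sign-preserving property and the maximal solutions of \cite{LW15}, Moreau's decomposition, the local theorem of \cite{CR73}, and a compactness argument based on an inequality of Brezis--Merle type. For $d=1$ and $T=0$, Lin and Pan \cite{LP24}, building on Korman \cite{Ko04}, determined the exact number of solutions for a class of singular convex nonlinearities. They name global parametrization as one of the obstacles to treating $T>0$ by their method. Formal asymptotics for the disk can be found in \cite{LiW11}.

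The purpose of this note is to prove \cite[Theorem~1.1]{LW14} without any of these results, in the following stronger form.

\begin{theorem}\label{main}
Let $d\in\{1,2\}$, $B>0$, and $T\ge0$. There is an injective real analytic curve $s\mapsto(\Lambda(s),U_s)$ from $[0,\infty)$ to $\mathbb{R}\times C^4(\cunb)$ with $(\Lambda(0),U_0)=(0,0)$ and the following properties.
\begin{itemize}
\item[(i)] Its range is the set of all pairs $(\lambda,u)$ such that $\lambda\ge0$ and $u$ is a radially symmetric solution to \eqref{eq}-\eqref{bc}.
\item[(ii)] As $s\to\infty$, $(\Lambda(s),U_s)\to(0,\omega)$ in $\mathbb{R}\times C^1(\cunb)$. The radially symmetric function $\omega$ is given explicitly by \eqref{P}-\eqref{omega} below and satisfies $\omega(0)=-1$.
\item[(iii)] $\Lambda$ has a maximum $\lambda_*>0$, so that no radially symmetric solution exists for $\lambda>\lambda_*$. There is $s_*>0$ such that $\Lambda$ increases strictly from $[0,s_*]$ onto $[0,\lambda_*]$ and decreases strictly in a right-neighborhood of $s_*$.
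\end{itemize}
\end{theorem}

\begin{remark}\label{two}
The multiplicity statement of \cite[Remark~1.2]{LW14} is recovered as well: for $\lambda\in(0,\lambda_*)$ there are $s_1<s_*<s_2$ with $\Lambda(s_1)=\Lambda(s_2)=\lambda$, $U_{s_2}\le U_{s_1}$, and $U_{s_2}\ne U_{s_1}$.
\end{remark}

What is added to \cite[Theorem~1.1]{LW14} is that the curve is analytic and injective and that there are no other radially symmetric solutions. The exact number of solutions is not addressed here, nor are the evolution problems of \cite{LW14}.

The proof, given in Section~\ref{sec2}, rests on the change of unknown and parameter
\begin{equation}\label{change}
z=\frac{u-u(0)}{1+u(0)}\,,\qquad s=\frac{\lambda}{B(1+u(0))^3}\,.
\end{equation}
It preserves the form of \eqref{eq} but replaces the condition $u=0$ on $\uns$ by $z(0)=0$. The new problem is uniquely solvable and non-degenerate for every $s\ge0$, so that its solutions form a curve with no turning points (Section~\ref{sec21}). Two explicit barriers then give the end point (Section~\ref{sec22}), and a single comparison along the curve gives the monotonicity of $\Lambda$ (Section~\ref{sec23}).

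The ingredients have well-known precedents. Normalizing by the value at the center is classical for equations invariant under dilations \cite{JL73,Ko14}. That invariance fails for $T>0$, and \eqref{change} uses only the homogeneity of the nonlinearity. The equation \eqref{slope} for the slope comes from the theory of circular plates \cite{TW59}; here it gives a quick proof of the part of \cite{LW15} that is needed. Lemma~\ref{ivp} is a variant of the comparison arguments for radial initial value problems in \cite{Da95,MR03}. Lemma~\ref{sweep} combines Serrin's sweeping method with the usual convexity argument for the non-degeneracy of the stable branch, cf.~\cite{CR75}.

\section{Radially symmetric stationary solutions}\label{sec2}

Dividing \eqref{eq} by $B$ replaces $(T,\lambda)$ by $(T/B,\lambda/B)$, so we assume $B=1$ from now on. We set
$$
A:=\Delta^2-T\Delta\,,\qquad g(\xi):=(1+\xi)^{-2}\quad(\xi>-1)\,,
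$$
and note that $g$ is positive, decreasing, and convex. Radially symmetric (for short, radial) functions are identified with their profiles in $r=|x|\in[0,1]$. A prime on such a function denotes $\partial_r$, and a dot denotes $\partial_s$. Let $X$ be the Banach algebra of radial functions in $C^1(\cunb)$.

\begin{definition}
A radial solution with parameter $\lambda$ is a radial function $u\in C^4(\unb)\cap C^2(\cunb)$ with $u>-1$ in $\cunb$ which satisfies \eqref{eq}-\eqref{bc} pointwise.
\end{definition}

Besides Schauder's fixed point theorem, the Fredholm alternative, and the analytic implicit function theorem (see \cite{De85}), we use only the following standard linear result \cite[Chapter~2]{GGS10}: for $\alpha\in(0,1)$ and $f\in C^\alpha(\cunb)$, the equation $Av=f$ has a unique solution $v\in C^{4+\alpha}(\cunb)$ satisfying \eqref{bc}, and $\|v\|_{C^{4+\alpha}}\le C\|f\|_{C^\alpha}$. By uniqueness, $v$ is radial if $f$ is. Hence $Rf:=v(0)-v$ defines a bounded linear operator $R:X\to X\cap C^4(\cunb)$, which is compact as an operator in $X$, and
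\begin{equation}\label{R}
A(Rf)=-f\,,\qquad (Rf)(0)=(Rf)'(1)=0\,.
\end{equation}

Every radial $h\in C^2(\unb)$ satisfies
\begin{equation}\label{flux}
h'(r)=r^{1-d}\int_0^r t^{d-1}\Delta h(t)\rd t\,.
\end{equation}
Choosing $h=\Delta v-Tv$ for a radial $v\in C^4(\unb)$ gives
\begin{equation}\label{slope}
L(v')=-r^{1-d}\int_0^r t^{d-1}Av(t)\rd t\,,\qquad r\in(0,1)\,,
\end{equation}
where
$$
Lp:=-p''-\frac{d-1}{r}\,p'+\Big(\frac{d-1}{r^2}+T\Big)p\,.
$$
Unlike $A$, this operator is of second order and obeys the maximum principle.

\begin{lemma}\label{bar}
Let $a\ge0$ and $p\in C([0,1])\cap C^2((0,1))$ with $p(0)=p(1)=0$.
\begin{itemize}
\item[(i)] If $Lp\ge ar$ in $(0,1)$, then $p\ge a(r-r^3)/(8+T)$.
\item[(ii)] If $|Lp|\le ar^{-3/2}$ in $(0,1)$, then $|p|\le4a$.
\end{itemize}
\end{lemma}

\begin{proof}
From $Lr^\beta=(1-\beta)(\beta+d-1)r^{\beta-2}+Tr^\beta$ we get
$$
L\sqrt r\ge\tfrac14r^{-3/2}\,,\qquad L(r-r^3)\le(8+T)r\,.
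$$
Let $q$ be one of the functions $p-a(r-r^3)/(8+T)$ in case (i) or $4a\sqrt r\pm p$ in case (ii). Then $Lq\ge0$, $q(0)=0$, and $q(1)\ge0$. For $\delta>0$ we have $L(q+\delta\sqrt r)>0$, so $q+\delta\sqrt r$ has no negative minimum in $(0,1)$. Letting $\delta\to0$ gives $q\ge0$.
\end{proof}

By \eqref{slope} and Lemma~\ref{bar}~(i) with $a=0$, every radial $v\in C^4(\unb)\cap C^1(\cunb)$ with $v'(1)=0$ satisfies
\begin{equation}\label{mono}
Av\le0\ \Longrightarrow\ v'\ge0\,.
\end{equation}
In particular, $Rf$ is the only function in this class satisfying \eqref{R}. Applying \eqref{mono} to $-v$, we also see that
\begin{equation}\label{pos}
Av\ge0\ \text{ and }\ v(1)=v'(1)=0\ \Longrightarrow\ v\ge0\,.
\end{equation}

\subsection{An analytic curve of stationary solutions}\label{sec21}

The substitution \eqref{change} leads to the problem
\begin{equation}\label{zeq}
Az=-sg(z)\ \text{ in }\unb\,,\qquad z(0)=z'(1)=0\,,
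\end{equation}
for a radial function $z\in C^4(\unb)\cap C^1(\cunb)$ with $z>-1$ in $\cunb$. The next lemma is the reason for prescribing the value at the center. Note that no bound on the size of $c$ is required.

\begin{lemma}\label{ivp}
Let $c\in C(\cunb)$ and $\phi\in C^4(\cunb)$ be radial. If $c\ge0$, $A\phi=c\phi$, and $\phi(0)=\phi'(1)=0$, then $\phi=0$.
\end{lemma}

\begin{proof}
Put $\psi:=\Delta\phi$. Changing the sign of $\phi$ if necessary, we may assume $\psi(0)\ge0$. Let $n(r)$ be the maximum of $\max\{-\psi,0\}$ over $[0,r]$, and let $C:=T+\|c\|_\infty$. By \eqref{flux} and $\phi(0)=0$, we have $\phi\ge-n(r)$ on $[0,r]$. Hence
$$
\Delta\psi=T\psi+c\phi\ge-Cn(r)\quad\text{on }[0,r]\,,
$$
and \eqref{flux} gives $\psi'(r)\ge-Cn(r)$. It follows that $n(r)\le C\int_0^r n(t)\rd t$, and $n=0$ by Gronwall's lemma. Thus $\psi\ge0$. Since $\int_0^1t^{d-1}\psi(t)\rd t=\phi'(1)=0$, we conclude that $\psi=0$ and then $\phi=0$.
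\end{proof}

\begin{proposition}\label{curve}
For each $s\ge0$, problem \eqref{zeq} has exactly one solution $z_s$. It is non-decreasing in $r$, and $s\mapsto z_s$ is real analytic from $[0,\infty)$ to $C^4(\cunb)$.
\end{proposition}

\begin{proof}
Problem \eqref{zeq} is equivalent to the equation $z=sRg(z)$ in the open set $\mathcal{O}:=\{z\in X:\ z>-1\text{ in }\cunb\}$. In particular, its solutions belong to $C^4(\cunb)$.

\emph{Existence.} The set $\mathcal{C}:=\{z\in X:\ z(0)=0,\ 0\le z'\le4s\}$ is closed, bounded, and convex, and $g(\mathcal{C})$ is bounded in $X$. For $z\in\mathcal{C}$ we have $0<g(z)\le1$, so $0\le(Rg(z))'\le4$ by \eqref{slope} and Lemma~\ref{bar}. Thus $z\mapsto sRg(z)$ is a continuous compact map from $\mathcal{C}$ to itself and has a fixed point by Schauder's theorem.

\emph{Uniqueness.} The difference $\phi=z-\tilde z$ of two solutions satisfies $A\phi=c\phi$ with $c=-s\int_0^1g'(\tilde z+t\phi)\rd t\ge0$. It vanishes by Lemma~\ref{ivp}.

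\emph{Analyticity.} Inversion in a Banach algebra is analytic, hence so is the map $(s,z)\mapsto z-sRg(z)$ from $\mathbb{R}\times\mathcal{O}$ to $X$. Its derivative with respect to $z$ at $(s,z_s)$ is $\phi\mapsto\phi-sR(g'(z_s)\phi)$, a compact perturbation of the identity. This operator is injective by Lemma~\ref{ivp} with $c=-sg'(z_s)$, and therefore invertible. The implicit function theorem and uniqueness show that $s\mapsto z_s$ is analytic in $X$, and then in $C^4(\cunb)$ because $z_s=sRg(z_s)$.
\end{proof}

We now undo the substitution and define
\begin{equation}\label{def}
\ve(s):=\frac1{1+z_s(1)}\,,\qquad U_s:=\ve(s)(1+z_s)-1\,,\qquad \Lambda(s):=s\,\ve(s)^3\,.
\end{equation}
Then $U_s$ is non-decreasing in $r$, with $U_s(0)=\ve(s)-1$ and $U_s(1)=0$. Since $z_0=0$, we have $U_0=0$, $\Lambda(0)=0$, and $\dot\Lambda(0)=1$.

\begin{corollary}\label{all}
The curve $s\mapsto(\Lambda(s),U_s)$ is real analytic and injective, and it satisfies Theorem~\ref{main}~(i).
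\end{corollary}

\begin{proof}
Analyticity follows from Proposition~\ref{curve}, and injectivity from $s=\Lambda(s)(1+U_s(0))^{-3}$. The function $U_s$ satisfies \eqref{bc} and
$$
AU_s=-s\,\ve(s)g(z_s)=-\Lambda(s)g(U_s)\,.
$$
Conversely, let $u$ be a radial solution with parameter $\lambda\ge0$, and define $(s,z)$ by \eqref{change}. Then $1+z=(1+u)/(1+u(0))$ and $z$ solves \eqref{zeq}, so $z=z_s$. Evaluating at $r=1$ gives $1+u(0)=\ve(s)$, whence $(\lambda,u)=(\Lambda(s),U_s)$.
\end{proof}

\subsection{End point}\label{sec22}

The limit of $U_s$ turns out to be the deflection under a point load at the center. To describe it, let $k:=\sqrt{T/B}$, let $I_1$ and $K_1$ be the modified Bessel functions, and set
\begin{equation}\label{P}
P(r):=\begin{cases}
\frac12r(1-r)\,,& d=1,\ k=0\,,\\[4pt]
-\frac12r\ln r\,,& d=2,\ k=0\,,\\[4pt]
\dfrac1{k^2}\Big(1-\dfrac{\cosh(k(r-1/2))}{\cosh(k/2)}\Big)\,,& d=1,\ k>0\,,\\[10pt]
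\dfrac1{k^2}\Big(\dfrac1r-kK_1(kr)-\dfrac{1-kK_1(k)}{I_1(k)}\,I_1(kr)\Big)\,,& d=2,\ k>0\,.
\end{cases}
\end{equation}
In each case $P$ extends continuously to $[0,1]$, and
$$
LP=r^{1-d}\,,\qquad P(0)=P(1)=0\,.
$$
In the last case this follows from Bessel's equation, $L(1/r)=k^2/r$, and $K_1(y)-1/y\to0$ as $y\to0$. Lemma~\ref{bar}~(i) shows that $P>0$ in $(0,1)$, and we define
\begin{equation}\label{omega}
\omega(r):=-\frac{\int_r^1P(t)\rd t}{\int_0^1P(t)\rd t}\,.
\end{equation}
Then $\omega\in X$ satisfies \eqref{bc} and $\omega(0)=-1$. In $\unb\setminus\{0\}$ we have $\omega>-1$ and $A\omega=-r^{1-d}(r^{d-1}L(\omega'))'=0$. This is the function of \cite[Theorem~2.20]{LW14}. For $T=0$ it equals $-1+3r^2-2r^3$ if $d=1$ and $-1+r^2-2r^2\ln r$ if $d=2$.

\begin{proposition}\label{end}
As $s\to\infty$, $\Lambda(s)\to0$ and $U_s\to\omega$ in $C^1(\cunb)$.
\end{proposition}

\begin{proof}
Let $s>0$. Omitting the dependence on $s$ from the notation, we put
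$$
N(r):=\int_0^rt^{d-1}g(U(t))\rd t\,,\qquad M:=\Lambda N(1)\,,\qquad \theta(r):=\frac{N(r)}{N(1)}\,,
$$
so that \eqref{slope} reads
\begin{equation}\label{LU}
L(U')=Mr^{1-d}\theta(r)\,.
\end{equation}

\textbf{Step 1: Bounds.} Since $g(U)$ is non-increasing in $r$,
$$
N(r)=r^d\int_0^1t^{d-1}g(U(rt))\rd t\ge r^dN(1)\,.
$$
Hence $r^d\le\theta\le1$ and $Mr\le L(U')\le Mr^{-3/2}$, and Lemma~\ref{bar} yields
\begin{equation}\label{twoside}
\frac{M}{8+T}(r-r^3)\le U'(r)\le4M\,.
\end{equation}
Integration over $(0,1)$ gives
$$
\frac{M}{4(8+T)}\le1-\ve\le4M\,.
$$
Thus $M$ is bounded. So is $\Lambda$, because $g(U)\ge1$ implies $\Lambda\le dM$. Consequently $\ve=(\Lambda/s)^{1/3}\to0$, and $M\ge1/8$ for large $s$. Integrating \eqref{twoside} over $(0,r)$, we find constants $C_1,C_2>0$ such that, for all large $s$,
\begin{equation}\label{gap}
C_1r^2\le1+U(r)\le\ve+C_2r\,,\qquad r\in[0,1]\,.
\end{equation}

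\textbf{Step 2: Concentration of the load.} By \eqref{gap}, $\ve\to0$, and $d\le2$,
$$
N(1)\ge\int_0^1\frac{t^{d-1}\rd t}{(\ve+C_2t)^2}\longrightarrow\infty\,,\qquad\text{while}\qquad N(1)-N(r)\le\frac1{C_1^2r^4}\,.
$$
Therefore $\Lambda=M/N(1)\to0$, and $\theta\to1$ uniformly on compact subsets of $(0,1]$. Since $0\le\theta\le1$, it follows that
$$
\eta:=\sup_{0<r\le1}\sqrt r\,(1-\theta(r))\longrightarrow0\,.
$$

\textbf{Step 3: Convergence.} By \eqref{LU},
$$
|L(U'/M-P)|=r^{1-d}(1-\theta)\le\eta\,r^{-3/2}\,,
$$
so $|U'/M-P|\le4\eta$ by Lemma~\ref{bar}~(ii). Integration gives $(1-\ve)/M\to\int_0^1P(t)\rd t$. Hence $U'\to P/\int_0^1P(t)\rd t=\omega'$ uniformly, and the claim follows because $U(1)=\omega(1)=0$.
\end{proof}

\subsection{Maximal stationary solutions and the turning point}\label{sec23}

It remains to show that $\Lambda$ has no critical point before it reaches its maximum. This and the ordering of solutions both follow from one comparison.

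\begin{lemma}\label{sweep}
Let $u$ be a radial solution with parameter $\lambda$, and let $\sigma>0$ be such that $\Lambda<\lambda$ on $[0,\sigma)$. Then $u\le U_s$ and $\dot\Lambda(s)\ne0$ for all $s\in[0,\sigma)$.
\end{lemma}

\begin{proof}
For $s\in[0,\sigma)$ put
$$
w_s:=U_s-u\,,\qquad h_s:=Aw_s=\lambda g(u)-\Lambda(s)g(U_s)\,,\qquad c_s:=-\Lambda(s)g'(U_s)\ge0\,.
$$
Since $\lambda>\Lambda(s)$ and $g$ is positive and convex,
\begin{equation}\label{strict}
h_s>\Lambda(s)\big(g(u)-g(U_s)\big)\ge c_sw_s\quad\text{in }\cunb\,.
\end{equation}
If $h_s\ge0$, then $w_s\ge0$ by \eqref{pos}, and so $h_s>0$ in $\cunb$ by \eqref{strict}. The continuous function $s\mapsto\min_{\cunb}h_s$ therefore has no zero in $[0,\sigma)$, and it is positive at $s=0$. We conclude that $h_s>0$ and $w_s\ge0$ for all $s\in[0,\sigma)$.

Suppose now that $\dot\Lambda(s)=0$ for some $s\in[0,\sigma)$. Then $\phi:=\dot U_s$ satisfies \eqref{bc} and $A\phi=c_s\phi$. Let $m:=\max_{\cunb}(|A\phi|/h_s)$. As $A(mw_s\pm\phi)\ge0$, we get $|\phi|\le mw_s$ from \eqref{pos}. If $m$ were positive, \eqref{strict} would give
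$$
|A\phi|=c_s|\phi|\le mc_sw_s<mh_s\quad\text{in }\cunb\,,
$$
contrary to the definition of $m$. So $m=0$ and $\phi=0$. But then $\dot\ve(s)=\phi(0)=0$, and \eqref{def} gives $\dot\Lambda(s)=\ve(s)^3>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Remark~\ref{two}]
Parts (i) and (ii) are Corollary~\ref{all} and Proposition~\ref{end}. The function $\Lambda$ is positive on $(0,\infty)$ and tends to $0$ at both ends, so it has a maximum $\lambda_*>0$. By (i), there is no radial solution for $\lambda>\lambda_*$.

Let $s_*>0$ be the first point where $\Lambda=\lambda_*$. Lemma~\ref{sweep} with $u=U_{s_*}$ and $\sigma=s_*$ shows that $\dot\Lambda$ has no zero in $[0,s_*)$. Since $\dot\Lambda(0)=1$, the function $\Lambda$ increases strictly from $[0,s_*]$ onto $[0,\lambda_*]$. Moreover, $\dot\Lambda$ is analytic and not identically zero, so it has no zero in $(s_*,s_*+\delta)$ for some $\delta>0$. It is negative there because $s_*$ is a maximum point. This proves (iii).

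Finally, let $\lambda\in(0,\lambda_*)$. By the intermediate value theorem there are $s_1<s_*<s_2$ with $\Lambda(s_1)=\Lambda(s_2)=\lambda$, and $U_{s_1}\ne U_{s_2}$ since the curve is injective. Applying Lemma~\ref{sweep} with $\sigma=s_1$ and letting $s\uparrow s_1$, we find $u\le U_{s_1}$ for every radial solution $u$ with parameter $\lambda$. In particular, $U_{s_2}\le U_{s_1}$.
\end{proof}

\end{document}
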